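\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newcommand\Y{\mathbb Y}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\F{\mathcal F}
\newcommand\HH{\mathcal H}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\de{\delta}
\newcommand\La{\Lambda}
\newcommand\la{\lambda}
\newcommand\si{\sigma}
\newcommand\tth{\theta}
\newcommand\om{\omega}
\newcommand\Om{\Omega}
\newcommand\up{\uparrow}
\newcommand\down{\downarrow}
\newcommand\pd{\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Jack positivity and diffusions on the Thoma simplex]
{Jack positivity and a short construction of\\
the diffusion processes on the Thoma simplex}
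\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Olshanski's theorem on the three-parameter family of
diffusions on the Thoma simplex. It covers the existence of the process with the
prescribed generator, continuity of paths, reversibility with respect to the
z-measure, ergodicity, and the spectrum with its multiplicities, for every value
of the Jack parameter and all nondegenerate z-measures.

No limit of Markov chains is taken. The generator is exponentiated on
polynomials, and the positivity and symmetry of the exponential are deduced from
one identity for Jack functions together with the boundary theorem by which the
z-measures are defined. Convergence of the up-down chains is recovered
afterwards.

\medskip
\noindent{\it Keywords\/}: Thoma simplex; z-measures; Jack symmetric functions;
Feller semigroups; up-down Markov chains

\medskip
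\noindent{\it Mathematics Subject Classification\/}: 60J60; 60J35; 05E05
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s1}

\subsection{Background and idea of the proof}\label{s1-1}

In \cite{Ol}, Olshanski attached a reversible diffusion on the Thoma simplex to
each nondegenerate z-measure with Jack parameter $\tth>0$. The case $\tth=1$ had
been treated in \cite{BO2}, and the Ethier--Kurtz model \cite{EK1} appears as
$\tth\to0$. The process is obtained in \cite{Ol} as a scaling limit of up-down
Markov chains on Young diagrams, and most of the effort goes into the generator.
The transition operators are carried to the algebra of shifted symmetric
functions, rewritten with the help of Kerov's interlacing coordinates, and
expanded through three orders of the filtration, of which the top two cancel.

Here we start from the other end, with the differential operator $A$ itself. It
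preserves each member of an increasing chain of finite-dimensional spaces of
polynomials, so $e^{tA}$ is defined on polynomials from the outset. What has to
be shown is that $e^{tA}$ is positive and symmetric. Both properties come from
the formula for $A$ in the basis of Jack functions. By that formula, $e^{tA}$
takes each Jack function to a nonnegative combination of Jack functions, and
this is enough for $f\mapsto(e^{tA}f)(\om)$ to be a measure. The same formula
makes $A$ symmetric for a sequence of inner products. We identify their limit
with the $L^2$ product by using the fact that a point mass can only be split
into multiples of itself.

\subsection{The diffusions and statement of the theorem}\label{s1-2}

Fix $\tth>0$. The content of a box $\square=(i,j)$, where $i,j\ge1$, is
$c(\square)=(j-1)-\tth(i-1)$. Throughout, $z$ and $z'$ are complex numbers with
\begin{equation}\label{adm}
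(z+c(\square))(z'+c(\square))>0\quad\text{for every box $\square$}.
\end{equation}
This covers both series of parameters admitted in \cite{Ol}: the principal one
($z'=\bar z$ and $z\notin\Z_{\le0}+\tth\Z_{\ge0}$) and the complementary one
($\tth$ is rational and $z,z'$ lie in the same gap of $\Z+\tth\Z$). The boxes
$(1,1)$ and $(1,2)$ show that $zz'>0$ and $z+z'\in\R$. Put
$$
\tau=\tth^{-1}zz',\qquad \si_n=n(n-1+\tau),\qquad\text{so that}\quad
0=\si_0<\si_1<\si_2<\cdots.
$$

The Thoma simplex $\Om$ consists of the pairs $\om=(\al;\be)$ of nonincreasing
nonnegative sequences with $\sum\al_i+\sum\be_i\le1$. It is compact and
metrizable in the product topology. The functions
$$
q_0=1,\qquad q_k=\sum_i\al_i^{k+1}+(-\tth)^k\sum_i\be_i^{k+1}\quad(k\ge1)
$$
are continuous, since $\al_i,\be_i\le1/i$. They separate points, being the
moments of the measure
$\sum\al_i\de_{\al_i}+\sum\be_i\de_{-\tth\be_i}+(1-\sum\al_i-\sum\be_i)\de_0$ on
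$[-\tth,1]$. The Jacobian of $q_1,\dots,q_N$ with respect to $\al_1,\dots,\al_N$
is a nonzero multiple of $\prod\al_i\prod_{i<j}(\al_i-\al_j)$, so
$q_1,q_2,\dots$ are algebraically independent. Hence the polynomial algebra
$\F=\R[q_1,q_2,\dots]$ is a dense subalgebra of the real Banach algebra $C(\Om)$
with the supremum norm $\|\cdot\|$. Define $A:\F\to\F$ by
\begin{multline}\label{A}
A=\sum_{i,j\ge1}(i+1)(j+1)(q_{i+j}-q_iq_j)\frac{\pd^2}{\pd q_i\pd q_j}\\
+\sum_{i\ge1}(i+1)\big[((1-\tth)i+z+z')q_{i-1}-(i+\tau)q_i\big]
\frac{\pd}{\pd q_i}\\
+\tth\sum_{i,j\ge0}(i+j+3)q_iq_j\frac{\pd}{\pd q_{i+j+2}}\,.
\end{multline}
Let $M=M_{\tth,z,z'}$ be the z-measure on $\Om$; its definition is recalled in
Subsection \ref{s2-3}. Our aim is to prove the following result, which is
\cite[Theorem 1.1]{Ol}.

\begin{theorem}[Olshanski]\label{main}
{\rm(i)} In $C(\Om)$, the operator $A$ has a closure, and this closure generates
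a conservative Feller semigroup $\{T(t)\}$. The associated strong Markov process
has continuous paths.

{\rm(ii)} There is exactly one stationary distribution. The process is
reversible with respect to it, and is ergodic: for each $f\in C(\Om)$, the
function $T(t)f$ tends uniformly to the stationary mean of $f$ as $t\to\infty$.

{\rm(iii)} In $L^2$ of the stationary distribution, $A$ is essentially
self-adjoint and its closure has purely discrete spectrum. The eigenvalues are
$0$, which is simple, and $-\si_m$ for $m\ge2$, whose multiplicity is the number
of partitions of $m$ with no part equal to $1$.

{\rm(iv)} The stationary distribution equals $M$.
\end{theorem}

Besides textbook material on Jack functions and Markov processes, the proof
quotes a single result, the boundary theorem of Kerov, Okounkov and Olshanski
(Theorem \ref{KOO} below). That theorem involves neither $z,z'$ nor any
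dynamics. It is what produces the measure in claim (iv), so it underlies the
earlier treatments as well. Its proof in \cite{KOO} rests on an asymptotic
estimate for shifted symmetric functions, which \cite{Ol} also quotes; for
Theorem \ref{main} we need only the conclusion.

\subsection{Relation to earlier work}\label{s1-3}

The formula for $A$ in the Jack basis (Theorem \ref{key}) is not new. For
$\tth=1$ it is in \cite{BO2}. The general case was conjectured by Y.~Zhou
\cite{Zh} and recently proved by L.~Zhou and Y.~Zhou \cite{ZZ}, who take the
diffusion and its reversibility from \cite{Ol} and use the formula to find a
dual process. The computation in Subsection \ref{s3-2} is the one in \cite{ZZ};
we carry it out in full. Commutators of this kind were used earlier by Lassalle
\cite{La}. The operator $D$ that they produce is the degree-lowering part of the
Laguerre operator of Desrosiers and Halln\"as \cite{DH}, and a Jack version of
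one of Kerov's $\mathfrak{sl}(2)$ operators, see \cite{Ok}, \cite{Pe}.

Obtaining a transition kernel from a boundary theorem is the idea of the method
of intertwiners of Borodin and Olshanski \cite{BO3}, \cite{BO4}. F\'eray and
Rivera-Lopez \cite{FR} observe that this method applies to up-down chains. They
also prove a general scaling limit theorem, which recovers much of \cite{Ol}
from a commutation relation and a list of approximation hypotheses, though not
the differential form \eqref{A}. Finally, the multiplicities in (iii) require
that no nonzero element of $\F$ vanish $M$-almost everywhere. Korotkikh
\cite{Ko} gives a proof of this, due to Olshanski, through the Laguerre
symmetric functions on the Thoma cone.

The shortest proof of Theorem \ref{main} that we can assemble from these sources
has four parts: the limit theorem of \cite{FR}, with its hypotheses verified for
the Jack graph; the identification of the generator by \cite{ZZ}; the passage of
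reversibility to the limit as in \cite{Ol}; and the Laguerre argument of
\cite{Ko}. We keep the second part and show that it is enough. The limit theorem
is replaced by the exponential of a nonnegative matrix. The last two parts are
replaced by the recursion \eqref{rec} and Lemma \ref{limit}, which give symmetry
and nondegeneracy together. This argument, and the resulting direct proof, are
the contribution of the present paper.

\subsection{Organization of the paper}\label{s1-4}

Section \ref{s2} states the facts about Jack functions that we quote. Section
\ref{s3} contains the algebraic computation. Claim (i) is proved in Section
\ref{s4}, and claims (ii)--(iv) in Section \ref{s5}. Section \ref{s6}, which is
not needed for Theorem \ref{main}, deduces the convergence of the up-down
chains.

\section{Jack functions and measures on the Thoma simplex}\label{s2}

\subsection{Three classical properties of Jack functions}\label{s2-1}

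Let $\Y_n$ be the set of Young diagrams with $n$ boxes. We write
$\mu\nearrow\la$ when $\la$ is $\mu$ with one box $\la/\mu$ added. Let
$\La=\R[p_1,p_2,\dots]=\bigoplus\La_n$ be the algebra of symmetric functions,
graded by $\deg p_k=k$, and put $d_k=k\,\pd/\pd p_k$.

Let $P_\la$ be the Jack functions of \cite[VI.10]{Ma}, with Macdonald's
parameter equal to $\tth^{-1}$. We use their positive multiples
$C_\la=\dim_\tth\la\cdot P_\la$, normalized by
\begin{equation}\label{unity}
\sum_{\la\in\Y_n}C_\la=p_1^n .
\end{equation}

$\bullet$ {\it Orthogonality\/} \cite[VI.10]{Ma}. The $C_\la$, $\la\in\Y_n$,
form an orthogonal basis of $\La_n$ for the Jack inner product
$\langle p_\rho,p_\pi\rangle=\de_{\rho\pi}z_\rho\tth^{-\ell(\rho)}$. For this
product, the adjoint of multiplication by $p_1$ is $V=\tth^{-1}d_1$.

$\bullet$ {\it The Pieri rule\/} (\cite[VI.6 and VI.10]{Ma}, or
\cite[(5.1), (5.2)]{KOO}). There are numbers $p^\down(\la,\mu)$, positive if
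$\mu\nearrow\la$ and zero otherwise, such that
\begin{equation}\label{pieri}
p_1C_\mu=\sum_{\la}p^\down(\la,\mu)\,C_\la .
\end{equation}
Comparison with \eqref{unity} gives $\sum_\mu p^\down(\la,\mu)=1$ for
$\la\ne\varnothing$.

$\bullet$ {\it The Laplace--Beltrami equation\/} \cite[Theorem 3.1]{St}. One has
$LC_\la=\big(\sum_{\square\in\la}c(\square)\big)C_\la$, where
\begin{equation}\label{L}
2L=\sum_{k,l\ge1}p_{k+l}d_kd_l+\tth\sum_{k,l\ge1}p_kp_ld_{k+l}
+(1-\tth)\sum_{k\ge1}(k-1)p_kd_k .
\end{equation}
This is the usual operator
$L=\frac12\sum_ix_i^2\pd_{x_i}^2+\tth\sum_{i\ne j}\frac{x_ix_j}{x_i-x_j}\pd_{x_i}$
written in power sums. To convert it, use the chain rule and note that the sum
over $i\ne j$ is a derivation taking $p_k$ to
$\frac k2\sum_{a=1}^{k-1}(p_ap_{k-a}-p_k)$.

\subsection{The boundary theorem}\label{s2-2}

Let $\varphi\mapsto\varphi^\circ$ be the algebra homomorphism $\La\to\F$ with
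$p_k^\circ=q_{k-1}$; in particular, $p_1^\circ=1$. It takes distinct monomials
of degree $n$ to distinct monomials, so it maps $\La_n$ bijectively onto a
subspace $\F_n$. Since $p_1^\circ=1$, we have
$\R1=\F_0\subseteq\F_1\subseteq\cdots$, and the union of these spaces is $\F$.

\begin{definition}\label{coef}
For $f\in\F_n$, the {\it coefficients of level $n$\/} are the numbers $f_n(\la)$
in the unique expansion $f=\sum_{\la\in\Y_n}f_n(\la)\,C^\circ_\la$.
\end{definition}

By \eqref{unity}, all coefficients of the constant function $1$ equal $1$. By
\eqref{pieri},
\begin{equation}\label{avg}
f_n(\la)=\sum_{\mu}p^\down(\la,\mu)f_{n-1}(\mu),\qquad f\in\F_{n-1}.
\end{equation}
Thus the $C^\circ_\la$ behave like the Bernstein polynomials on $[0,1]$, and the
next theorem is the counterpart of Hausdorff's moment theorem.

\begin{theorem}[{\cite[Theorem B]{KOO}}]\label{KOO}
A linear functional $\psi:\F\to\R$ is given by integration against a finite
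positive Borel measure on $\Om$ if and only if $\psi(C^\circ_\la)\ge0$ for all
$\la$. The measure is then unique.
\end{theorem}

In \cite{KOO} this is phrased in terms of the harmonic function
$\la\mapsto\psi(P^\circ_\la)$ and under the normalization $\psi(1)=1$.
Harmonicity is automatic from the Pieri rule. The normalization is harmless,
because by \eqref{unity} a functional with $\psi(1)=0$ and all
$\psi(C_\la^\circ)\ge0$ is zero. Applied to point masses, the theorem says that
$C^\circ_\la\ge0$ on $\Om$.

\subsection{The z-measures}\label{s2-3}

For $\la\in\Y_n$ put
\begin{equation}\label{Mn}
M^{(n)}(\la)=\frac{\langle C_\la,C_\la\rangle}{\si_1\cdots\si_n}
\prod_{\square\in\la}(z+c(\square))(z'+c(\square))>0 .
\end{equation}
These are the weights of \cite{Ke}, \cite{BO1}: indeed,
$\si_1\cdots\si_n=n!\,(\tau)_n$, and $\langle C_\la,C_\la\rangle$ is $(n!)^2$
divided by the two $\tth$-hook products of $\la$. The {\it z-measure\/} $M$ is
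the probability measure on $\Om$ determined by
\begin{equation}\label{M}
\int_\Om C^\circ_\la\,dM=M^{(n)}(\la),\qquad \la\in\Y_n,\quad n\ge0,
\end{equation}
see \cite[Subsection 1.3]{Ol}. Its existence will also come out of Corollary
\ref{adj}.

\section{The operator $A$ in the Jack basis}\label{s3}

\subsection{The lowering formula}\label{s3-1}

For $\mu\in\Y_{n-1}$ and $\la\in\Y_n$, define $p^\up(\mu,\la)\ge0$ by
\begin{equation}\label{up}
M^{(n-1)}(\mu)\,p^\up(\mu,\la)=M^{(n)}(\la)\,p^\down(\la,\mu).
\end{equation}

\begin{theorem}[cf.\ {\cite[Theorem 2.2]{ZZ}}]\label{key}
For $n\ge1$ and $\la\in\Y_n$,
\begin{equation}\label{low}
(A+\si_n)\,C^\circ_\la=\si_n\sum_{\mu\in\Y_{n-1}}p^\up(\mu,\la)\,C^\circ_\mu .
\end{equation}
In particular, $A+\si_n$ maps $\F_n$ into $\F_{n-1}$.
\end{theorem}

\subsection{Two commutators: proof of Theorem \ref{key}}\label{s3-2}

Consider the following operator in $\La$:
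$$
D=zz'\,V+(z+z')\,[V,L]+[[V,L],L].
$$
We compute it first on Jack functions and then in power sums. Below, $k$ and $l$
range over the positive integers unless otherwise indicated. Only finitely many
terms of each sum act nontrivially on a given polynomial.

\medskip

Step 1. Taking adjoints in \eqref{pieri}, we get
$$
VC_\la=\sum_{\mu:\,\mu\nearrow\la}p^\down(\la,\mu)\,
\frac{\langle C_\la,C_\la\rangle}{\langle C_\mu,C_\mu\rangle}\,C_\mu .
$$
Each commutation with $L$ multiplies the term indexed by $\mu$ by the difference
of the eigenvalues of $L$ on $C_\la$ and $C_\mu$, which is $c=c(\la/\mu)$. So
the passage from $V$ to $D$ multiplies this term by $(z+c)(z'+c)$. By \eqref{Mn}
and \eqref{up}, the result is
\begin{equation}\label{DC}
DC_\la=\si_n\sum_\mu p^\up(\mu,\la)\,C_\mu,\qquad\la\in\Y_n .
\end{equation}

\medskip

Step 2. In \eqref{L}, only the middle sum has coefficients involving $p_1$.
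Hence
$$
R:=[V,L]=\sum p_kd_{k+1}.
$$
We have $[R,p_1]=0$, $[R,p_{k+1}]=(k+1)p_k$, and $[R,d_k]=-k\,d_{k+1}$. The
Leibniz rule and a shift of indices give
\begin{align*}
\Big[R,\sum p_{k+l}d_kd_l\Big]
&=\sum\big((k+l)-(k-1)-(l-1)\big)\,p_{k+l-1}d_kd_l,\\
\Big[R,\sum p_kp_ld_{k+l}\Big]
&=\sum\big((k+1)+(l+1)-(k+l)\big)\,p_kp_ld_{k+l+1},\\
\Big[R,\sum(k-1)p_kd_k\Big]
&=\sum\big(k(k+1)-(k-1)k\big)\,p_kd_{k+1}.
\end{align*}
The numerical factors on the right are $2$, $2$, and $2k$. Therefore
$$
D=\tau d_1+\sum p_{k+l-1}d_kd_l+\sum((1-\tth)k+z+z')\,p_kd_{k+1}
+\tth\sum p_kp_ld_{k+l+1}.
$$

\medskip

Step 3. The operator $E=\sum p_kd_k$ acts on $\La_n$ as the scalar $n$, so
$$
E(E-1+\tau)=\sum p_kp_ld_kd_l+\sum(k-1+\tau)\,p_kd_k
$$
acts there as $\si_n$. In $B=p_1D-E(E-1+\tau)$ all terms containing $d_1$
cancel, and we are left with
\begin{multline*}
B=\sum_{k,l\ge2}(p_1p_{k+l-1}-p_kp_l)\,d_kd_l
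+\tth\sum p_1p_kp_l\,d_{k+l+1}\\
+\sum\big[((1-\tth)k+z+z')\,p_1p_k-(k+\tau)\,p_{k+1}\big]d_{k+1}.
\end{multline*}
Since $B$ does not differentiate in $p_1$, we may substitute $p_1=1$ and
$p_{i+1}=q_i$, and this turns $B$ into \eqref{A}. Thus
$AC_\la^\circ=(BC_\la)^\circ=(DC_\la)^\circ-\si_nC_\la^\circ$ for $\la\in\Y_n$,
and \eqref{low} follows from \eqref{DC}. \qed

\subsection{Inner products of finite level}\label{s3-3}

Equip $\F_n$ with the inner product
$$
(f,g)_n=\sum_{\la\in\Y_n}M^{(n)}(\la)f_n(\la)g_n(\la).
$$

\begin{corollary}\label{adj}
For $n\ge1$, $f\in\F_{n-1}$, and $g\in\F_n$,
\begin{equation}\label{rec}
(f,g)_n=(f,\;g+\si_n^{-1}Ag)_{n-1}.
\end{equation}
\end{corollary}

\begin{proof}
It is enough to take $f=C^\circ_\mu$ and $g=C^\circ_\la$ with $\mu\in\Y_{n-1}$,
$\la\in\Y_n$. The left-hand side is then $M^{(n)}(\la)p^\down(\la,\mu)$ by
\eqref{avg}, and the right-hand side is $M^{(n-1)}(\mu)p^\up(\mu,\la)$ by
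\eqref{low}. These agree by \eqref{up}.
\end{proof}

Since $A1=0$, the number $(f,1)_n$ is the same for all $n$ such that $f\in\F_n$.
This defines a functional on $\F$ that takes $1$ to $1$ and $C_\la^\circ$ to
$M^{(|\la|)}(\la)$. By Theorem \ref{KOO}, it is a probability measure $M$
satisfying \eqref{M}.

\section{Construction of the diffusion process}\label{s4}

\subsection{The semigroup}\label{s4-1}

The operator $A$ preserves each finite-dimensional space $\F_n$. Hence the
exponential series defines a semigroup $T(t)=e^{tA}$ on $\F$, with $T(t)1=1$.

\begin{theorem}\label{feller}
The operators $T(t)$, $t\ge0$, extend to a conservative Feller semigroup in
$C(\Om)$, whose generator is the closure of $A$.
\end{theorem}

\begin{proof}
By \eqref{low} and \eqref{pieri}, the matrix of $A+\si_n$ in the basis
$\{C^\circ_\la:\la\in\Y_n\}$ of $\F_n$ has nonnegative entries. The same is then
true of $T(t)=e^{-t\si_n}e^{t(A+\si_n)}$, so $T(t)C^\circ_\la\ge0$ on $\Om$ for
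every $\la$. For fixed $t$ and $\om$, apply Theorem \ref{KOO} to the functional
$f\mapsto(T(t)f)(\om)$. We obtain a probability measure $P_t(\om,\cdot)$ such
that
$$
(T(t)f)(\om)=\int_\Om f(\om')\,P_t(\om,d\om'),\qquad f\in\F .
$$
So $T(t)$ is a contraction. Its continuous extension to $C(\Om)$ is given by the
same integral and therefore preserves positivity. The semigroup law and strong
continuity hold on each $\F_n$, and pass to $C(\Om)$ by density.

The generator agrees with $A$ on $\F$. A dense subspace of the domain that is
invariant under the semigroup is a core \cite[Chapter 1, Proposition 3.3]{EK2}.
Hence the generator is the closure of $A$.
\end{proof}

\subsection{The trajectories}\label{s4-2}

For any initial distribution, a conservative Feller semigroup on a compact
metric space is the transition semigroup of a strong Markov process $X(t)$ with
c\`adl\`ag paths \cite[Chapter 4, Theorem 2.7]{EK2}. We exclude jumps by the
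standard fourth-moment argument for second order operators, cf.\ \cite{BE}.

\begin{theorem}\label{paths}
Almost surely, $t\mapsto X(t)$ is continuous.
\end{theorem}

\begin{proof}
Fix $k\ge1$, and for $\om\in\Om$ put $h_\om=(q_k-q_k(\om))^4$. As $A$ has order
two, both $h_\om$ and $Ah_\om$ vanish at $\om$. The $h_\om$ form a bounded
subset of the finite-dimensional space $\F_{4(k+1)}$, so Taylor's formula gives
$$
(T(t)h_\om)(\om)\le\tfrac12t^2\,\|A^2h_\om\|\le Kt^2
$$
with $K$ independent of $\om$ and $t$. By the Markov property,
$$
\mathbb E\,|q_k(X(s+t))-q_k(X(s))|^4\le Kt^2,\qquad s,t\ge0.
$$
By Kolmogorov's criterion, $q_k(X(t))$ has a continuous modification. Being
right-continuous, it is indistinguishable from that modification. It remains to
recall that $(q_1,q_2,\dots)$ is a continuous injection of the compact space
$\Om$ into $\R^\infty$, and so a homeomorphism onto its image.
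\end{proof}

This proves claim (i) of Theorem \ref{main}.

\section{Reversibility, spectrum, and ergodicity}\label{s5}

\subsection{The limit of the inner products}\label{s5-1}

Write $(f,g)=\int_\Om fg\,dM$.

\begin{lemma}\label{limit}
For all $f,g\in\F$, we have $(f,g)_n\to(f,g)$ as $n\to\infty$.
\end{lemma}

\begin{proof}
For $\om\in\Om$ and $f,g\in\F_n$ put
$$
b_n^\om(f,g)=\sum_{\la\in\Y_n}C^\circ_\la(\om)f_n(\la)g_n(\la).
$$
By \eqref{M}, $(f,g)_n$ is the integral of $b^\om_n(f,g)$ against $M(d\om)$. The
integrand is bounded by $\max|f_n|\cdot\max|g_n|$, which does not increase with
$n$ because of \eqref{avg}. So it suffices to prove that
$b_n^\om(f,g)\to f(\om)g(\om)$ for each fixed $\om$.

For $f\in\F_{n-1}$, formula \eqref{avg}, convexity of the square, and
\eqref{pieri} give
$$
0\le b^\om_n(f,f)\le\sum_{\la,\mu}C^\circ_\la(\om)\,p^\down(\la,\mu)
f_{n-1}(\mu)^2=b^\om_{n-1}(f,f).
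$$
By polarization, $b(f,g)=\lim b^\om_n(f,g)$ exists for all $f,g\in\F$. It is a
symmetric bilinear form, and $b(1,g)=g(\om)$.

By \eqref{avg}, the coefficients of $C^\circ_\mu$ are nonnegative on every level
$n\ge|\mu|$. Hence $b(C^\circ_\mu,C^\circ_\nu)\ge0$ for all diagrams $\mu,\nu$,
and Theorem \ref{KOO} shows that each functional $b(C^\circ_\mu,\cdot)$ is a
positive measure. As $\mu$ ranges over $\Y_m$, these measures add up to
$b(1,\cdot)=\de_\om$. Each of them is therefore a multiple of $\de_\om$, the
factor being its total mass $b(C_\mu^\circ,1)=C^\circ_\mu(\om)$. Thus
$b(C^\circ_\mu,g)=C^\circ_\mu(\om)g(\om)$, and we conclude by linearity.
\end{proof}

\subsection{Diagonalization of $A$}\label{s5-2}

Let $\HH_m=\{g\in\F_m:Ag=-\si_mg\}$.

\begin{theorem}\label{spec}
The form $(\cdot,\cdot)$ is positive definite on $\F$, and $\F$ is the
orthogonal direct sum of the spaces $\HH_m$, $m\ge0$. One has $\HH_0=\R1$ and
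$\dim\HH_m=|\Y_m|-|\Y_{m-1}|$ for $m\ge1$.
\end{theorem}

\begin{proof}
Step 1. Clearly, $\HH_0=\F_0$. Suppose that
$\F_{n-1}=\HH_0\oplus\dots\oplus\HH_{n-1}$. Since the $\si_m$ are distinct,
$A+\si_n$ is invertible on $\F_{n-1}$. It also maps $\F_n$ into $\F_{n-1}$, so
$\F_n=\F_{n-1}\oplus\HH_n$. This gives the direct sum and the dimensions.

\medskip

Step 2. For $f,g\in\F_{n-1}$, relation \eqref{rec} reads
$$
(f,Ag)_{n-1}=\si_n\big((f,g)_n-(f,g)_{n-1}\big).
$$
The right-hand side is symmetric in $f$ and $g$, so $(f,Ag)_{n-1}=(Af,g)_{n-1}$.
By Lemma \ref{limit}, $(f,Ag)=(Af,g)$. Hence the $\HH_m$ are mutually
orthogonal.

\medskip

Step 3. Let $g\in\HH_m$ be nonzero. For $n>m$, relation \eqref{rec} gives
$(g,g)_n=(1-\si_m/\si_n)(g,g)_{n-1}$. By Lemma \ref{limit},
$$
(g,g)=(g,g)_m\prod_{n>m}\Big(1-\frac{\si_m}{\si_n}\Big).
$$
This is positive, because all factors are positive and
$\sum_{n\ge1}\si_n^{-1}<\infty$.
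\end{proof}

\subsection{Proof of claims (ii)--(iv) of Theorem \ref{main}}\label{s5-3}

Write $f\in\F$ as a finite sum $\sum f^{(m)}$ with $f^{(m)}\in\HH_m$. Then
$T(t)f=\sum e^{-t\si_m}f^{(m)}$, and by orthogonality $f^{(0)}$ is the constant
$(f,1)$. Consequently,
\begin{equation}\label{erg}
(T(t)f,g)=(f,T(t)g),\qquad \lim_{t\to\infty}\|T(t)f-(f,1)\|=0
\end{equation}
for $f,g\in\F$. Since the $T(t)$ are contractions, both relations extend to
$C(\Om)$.

The first relation says that $M$ is reversible, and with $g=1$ it says that $M$
is stationary. The second one is ergodicity. If $M'$ is any stationary
distribution, then $\int f\,dM'=\int T(t)f\,dM'\to(f,1)$ for $f\in C(\Om)$, so
$M'=M$. This proves (ii) and (iv).

By Theorem \ref{spec}, $\F$ embeds in $L^2(\Om,M)$, where it is dense, and it is
the linear span of an orthonormal system of eigenvectors of $A$. The closure of
$A$ is thus the self-adjoint diagonal operator with eigenvalues
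$-\si_m\to-\infty$ of finite multiplicities $\dim\HH_m$. Deleting a part equal
to $1$ identifies the partitions of $m$ that have such a part with $\Y_{m-1}$.
So $\dim\HH_m$ counts the partitions of $m$ that have none; in particular,
$\HH_1=0$. This proves (iii) and completes the proof of Theorem \ref{main}. \qed

\section{A complement: convergence of the up-down chains}\label{s6}

The up-down chain of level $n$ has the transition operator
$$
(T_nF)(\la)=\sum_{\nu\in\Y_{n+1}}\sum_{\kappa\in\Y_n}
p^\up(\la,\nu)\,p^\down(\nu,\kappa)F(\kappa),\qquad\la\in\Y_n .
$$
Expand $f\in\F_n$ on level $n+1$ by \eqref{avg} and apply \eqref{low}. This
gives the exact relation
\begin{equation}\label{Tn}
T_nf_n=(f+\si_{n+1}^{-1}Af)_n .
\end{equation}
For $f=1$ it confirms that $T_n$ is stochastic, and hence a contraction in the
supremum norm.

Define $\iota_n:\Y_n\to\Om$ as in \cite[\S7]{KOO}: $\iota_n(\la)=(\al;\be)$,
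where $n\al_i$ is the number of boxes of positive content in row $i$ of $\la$,
and $n\be_j$ is the number of boxes of nonpositive content in column $j$. (This
is one of the two interchangeable embeddings of \cite[Subsection 9.5]{Ol}.) Put
$\pi_nf=f\circ\iota_n$. In this section only, we quote the estimate
\begin{equation}\label{asym}
\|f_n-\pi_nf\|=O(n^{-1/2})\quad\text{for each $f\in\F$}.
\end{equation}
For $f=P_\mu^\circ$ the coefficient $f_n(\la)$ is the Martin kernel
$\dim_\tth(\mu,\la)/\dim_\tth\la$, and \eqref{asym} is the combination of
Theorems 6.1 and 7.1 of \cite{KOO}. The general case follows by linearity.

\begin{corollary}[{\cite[Theorem 9.6(ii)]{Ol}}]\label{chains}
For every $f\in C(\Om)$,
$$
\lim_{n\to\infty}\big\|T_n^{[tn^2]}\pi_nf-\pi_nT(t)f\big\|=0,
$$
uniformly for $t$ in bounded subsets of $[0,\infty)$.
\end{corollary}

\begin{proof}
All the operators are contractions, so by density and linearity we may take
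$f\in\HH_m$. For $n\ge m$, \eqref{Tn} gives $T_nf_n=r_nf_n$ with
$r_n=1-\si_m/\si_{n+1}\in(0,1]$. The norm in question is then at most
$$
2\,\|f_n-\pi_nf\|+\big|r_n^{[tn^2]}-e^{-t\si_m}\big|\,\|f\|.
$$
Now use \eqref{asym} and $\si_{n+1}\sim n^2$.
\end{proof}

\begin{remark}
Applying \eqref{low} and \eqref{avg} in the other order, one finds that on the
coefficients of level $n$ the operator $A$ acts as $\si_n(p^\down p^\up-1)$, the
generator of a down-up chain in continuous time. In this sense Theorem
\ref{feller} is an instance of the method of intertwiners \cite{BO3}. The
consistency between levels that the method requires needs no separate check
here, since all these generators are restrictions of the single operator $A$.
\end{remark}

\end{document}
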